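\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\SKL}{SKL}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A Convexity Proof of Joint Consistency for\\
Smoothing Spline Semiparametric Density Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Semiparametric density models describe a density through a Euclidean parameter and a
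function in a reproducing kernel Hilbert space. Shi, Yu, Liu and Wang obtained a joint
convergence rate for the penalized likelihood estimator in such models, allowing both
parameters to enter nonlinearly. We give a short, self-contained proof of their theorem
under a subset of their assumptions, treating one sample and several samples at once.
The penalized likelihood is split into a linear term and a nonnegative convex remainder,
and the two are compared on a single sphere around the true parameter. The argument needs
no series solution of the linearized problem and no empirical process theory. It also
avoids a step of the original proof in which a bound for fixed functions is applied to
functions of the data.
\end{abstract}

\section{Introduction}

Penalized likelihood is a standard way to estimate a density whose form is only partly
known. Suppose that $m$ independent samples are observed, and that the $l$th sample
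$X_{l1},\ldots,X_{ln_l}$ is iid on a domain $\X_l$ with density
\begin{equation}\label{model}
f_l(x;\tau)=\frac{\exp\{\eta_l(x;\tau)\}}{\int_{\X_l}\exp\{\eta_l(y;\tau)\}\,dy},
\qquad \tau=(\theta,h)\in\Q=\R^p\times\CH .
\end{equation}
Here the $\eta_l$ are known, $\CH$ is a reproducing kernel Hilbert space, and the true
value $\tau_0=(\theta_0,h_0)$ is to be estimated.

\citet{silverman}, \citet{cox} and \citet{gu} derived convergence rates in the
nonparametric case by passing through a linear approximation of the estimator.
\citet{yang} treated models in which $\eta_1$ is linear in $(\theta,h)$. \citet{shi}
allowed nonlinear $\eta_l$, assuming that the negative log likelihood is convex. Their main
theorem bounds the squared joint error by $O_p(n^{-1}\lambda^{-1/r}+\lambda)$, where
$n=\min_l n_l$, $\lambda$ is the smoothing parameter and $r$ is the growth exponent of the
eigenvalues of the penalty. It is their Theorem~2 for $m=1$, and their Theorem~5, stated
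without proof, for general $m$. Their argument builds a Hilbert structure on $\Q$, solves
the linearized problem in a Fourier basis, bounds the solution through a Schur complement,
and then compares the exact and linearized score equations. All our comments refer to the
arXiv version; we have not consulted the journal version \citep{yu}.

The last step of that argument has a gap. It bounds a centered sample mean of $\varphi$ by
$O_p(n^{-1/2})\Var^{1/2}(\varphi)$ for two functions $\varphi$ that depend on the
estimator, whereas Chebyshev's inequality gives this only for fixed $\varphi$. The two
terms cancel in linear models. In nonlinear models a uniform bound is required. Such
bounds appear elsewhere in more structured settings. \citet{huang} take uniform curvature
of the empirical likelihood as a condition and verify it for particular spline problems.
\citet{kalogridis} uses symmetrization and contraction for losses that depend on $h$ through
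a regression residual.

We prove the theorem directly from convexity, with the uniform bound included. Several
ideas are borrowed. The reduction to a sphere is the usual convexity argument
\citep{hjort,huang}, and the score is bounded in an eigenbasis as in \citet{gu}. The closest
precedent for our treatment of the remainder is \citet{carmon}, who exploit its
nonnegativity for bounded Lipschitz losses in finite dimension and take a union bound over
a fine net of points. We use a coarse cover by convex sets instead. On each set we track a
regularized minimum as the observations are added, as in the analysis of
follow-the-regularized-leader \citep{shalev,lugosi}, and apply the lower tail argument of
\citet{maurer} to its increments. Unequal sample sizes are handled by the averaging device
of \citet{hoeffding}.

Sections~\ref{sec:notation} and~\ref{sec:pl} fix the notation and define the estimator.
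Section~\ref{sec:theory} contains the assumptions and the proof. One routine lemma is
verified in the Appendix.

\section{Some notations}\label{sec:notation}

We write $A\lesssim B$ if $A\le CB$ for a constant $C$ that depends only on the model and
$\tau_0$, and $A\sim B$ if also $B\lesssim A$. Constants never depend on the sample sizes or
on $\lambda$. The Euclidean norm is $\norm{\cdot}_{l^2}$, the Fr\'echet derivative on $\Q$ is
$D$, and $P\varphi=\int\varphi\,dP$. Let $V_{l,\tau}(\varphi)$ be the variance of $\varphi$
under $f_l(\cdot\,;\tau)$, and let $L^2_0(\X_l)$ be the space of square integrable functions
with mean zero under $f_l(\cdot\,;\tau_0)$. As in \citet{shi}, $\eta_l(\tau)$ is normalized to
lie in $L^2_0(\X_l)$.

It is convenient to regard one observation from each sample as a single point
$x=(x_1,\ldots,x_m)$. For $u\in\Q$, let $P_u$ be the distribution with density
$\prod_l f_l(x_l;\tau_0+u)$, and let $P=P_0$. Let $\hat P$ be the product of the $m$ empirical
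distributions. The symmetrized Kullback--Leibler distance between $P$ and $P_u$ is denoted
by $\SKL(\tau_0,\tau_0+u)$.

\section{Penalized likelihood estimation}\label{sec:pl}

The estimator $\hat\tau=(\hat\theta,\hat h)$ minimizes
\begin{equation}\label{PL}
-\sum_{l=1}^m\frac1{n_l}\sum_{i=1}^{n_l}\log f_l(X_{li};\tau)+\frac\lambda2J(h),
\end{equation}
where $J$ is a quadratic penalty and $0<\lambda\le1$. For $u=(\zeta,g)\in\Q$, put $J(u)=J(g)$ and
\[
\ell(x;u)=\sum_{l=1}^m\log\frac{f_l(x_l;\tau_0)}{f_l(x_l;\tau_0+u)},\qquad
R(x;u)=\ell(x;u)-D\ell(x;0)u .
\]
The argument $x$ will often be omitted. The value of \eqref{PL} at $\tau_0+u$ minus its value
at $\tau_0$ is
\begin{equation}\label{split}
F(u)=Su+\hat PR(u)+\frac\lambda2J(u),\qquad\text{where}\quad
Su=\hat P\,D\ell(0)u+\lambda J(h_0,g).
\end{equation}

\section{Joint asymptotic theory}\label{sec:theory}

\subsection{Outline of the proof of consistency}

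The function $F$ is convex and vanishes at $0$. If it is positive on the sphere of radius
$s$, then $\hat\tau-\tau_0$ lies inside that sphere. Section~\ref{sec:linear} shows that the
linear functional $S$ has norm $O_p(\delta)$, where $\delta^2=n^{-1}\lambda^{-1/r}+\lambda$.
Section~\ref{sec:remainder} shows that the other two terms of \eqref{split} add up to at
least a constant times $s^2$ on the sphere. It then suffices to take $s$ to be a large
multiple of $\delta$.

\subsection{Norm and assumptions}

\subsubsection{Parameter space}

\begin{assumption}\label{A1}
$J$ is a squared seminorm on $\CH$ with finite-dimensional null space, and $J(h_0)<\infty$.
\end{assumption}

\begin{assumption}\label{A2}
There are injective bounded linear maps $L_{l,\theta}:\R^p\to L^2_0(\X_l)$ and
$L_{l,h}:\CH\to L^2_0(\X_l)$ such that
\[
W(\zeta,g)=\sum_{l=1}^mV_{l,\tau_0}(L_{l,\theta}\zeta+L_{l,h}g)
\]
has two properties: (i) for each $\lambda$, $\{W(0,g)+\lambda J(g)\}^{1/2}$ is equivalent to
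the norm of $\CH$; (ii) $W(\zeta,g)\gtrsim\norm{\zeta}_{l^2}^2$ for all $(\zeta,g)\in\Q$.
\end{assumption}

The error in the main theorem is measured by $W+\lambda J$. We work with
\[
\abs{u}^2=\norm{\zeta}_{l^2}^2+W(0,g),\qquad \norm{u}^2=\abs{u}^2+\lambda J(u).
\]
Clearly $W(u)\lesssim\abs u^2$. Conversely, (ii) gives $\norm\zeta_{l^2}^2\lesssim W(u)$, and
hence $W(0,g)\le2W(u)+2W(\zeta,0)\lesssim W(u)$. Thus
\begin{equation}\label{equiv}
W(u)\sim\abs u^2,\qquad W(u)+\lambda J(u)\sim\norm u^2 .
\end{equation}
By (i), $\norm\cdot$ is a Hilbert norm on $\Q$. Its dual norm is denoted by $\norm\cdot_*$.

\subsubsection{Properties of the likelihood}

Let $\N$ be an open convex neighborhood of $\tau_0$, and let $U=\N-\tau_0$.

\begin{assumption}\label{A3}
On $\N$, each $\eta_l$ is twice continuously Fr\'echet differentiable as a map into
$L^2_0(\X_l)$, and $\eta_l(x;\cdot)$ is Fr\'echet differentiable for each $x$. Uniformly in
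$\tau\in\N$ and $v\in\Q$, $\sum_lV_{l,\tau_0}\{D\eta_l(\tau)v\}\sim W(v)$.
\end{assumption}

\begin{assumption}\label{A4}
$V_{l,\tau}(\varphi)\sim V_{l,\tau_0}(\varphi)$ uniformly in $l$, $\tau\in\N$ and
$\varphi\in L^2_0(\X_l)$. The estimator $\hat\tau$ exists and lies in $\N$ with probability
tending to one.
\end{assumption}

\begin{assumption}\label{A5}
The negative log likelihood in \eqref{PL} is convex on $\N$.
\end{assumption}

Taking the $l$th sample to consist of $n_l$ copies of $x_l$ shows that $\ell(x;\cdot)$ is convex
on $U$. Therefore $R(x;\cdot)$ is convex and nonnegative on $U$, with $R(x;0)=0$. The next
lemma follows from the information identity, and its proof is in the Appendix.

\begin{lemma}\label{lem:moments}
Under Assumptions \ref{A1} to \ref{A5}, there are constants $a,b>0$ such that, for all $u\in U$
and $v\in\Q$,
\[
PD\ell(0)v=0,\qquad P\{D\ell(u)v\}^2\le b\abs v^2,\qquad PR(u)\ge a\abs u^2 .
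\]
Moreover, $\SKL(\tau_0,\tau_0+u)\lesssim\abs u^2$.
\end{lemma}

\subsubsection{Spectral decomposition}

\begin{assumption}\label{A6}
$W(0,\cdot)$ is completely continuous with respect to $J$, and the eigenvalues of $J$ relative
to $W(0,\cdot)$ satisfy $\rho_\nu\sim\nu^r$ for large $\nu$, where $r>1$.
\end{assumption}

By the spectral theorem \citep[Theorem 3.1]{weinberger}, $\CH$ has a complete system of
eigenfunctions $\phi_\nu$, orthonormal for $W(0,\cdot)$ and orthogonal for $J$, with
$J(\phi_\nu)=\rho_\nu$. Adjoin the $p$ coordinate vectors of $\R^p$, each with eigenvalue $0$,
and relabel. This gives a basis $(e_\nu)$ of $\Q$ in which, for $u=\sum_\nu u^\nu e_\nu$ and any
bounded linear functional $T$,
\[
\abs u^2=\sum_\nu(u^\nu)^2,\qquad J(u)=\sum_\nu\rho_\nu(u^\nu)^2,\qquad
\norm T_*^2=\sum_\nu\frac{(Te_\nu)^2}{1+\lambda\rho_\nu}.
\]
Let $d=\sum_\nu(1+\lambda\rho_\nu)^{-1}$. Comparison with $\int_0^\infty(1+\lambda y^r)^{-1}dy$
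gives $1\le d\lesssim\lambda^{-1/r}$. For a random functional $T$, the last formula shows that
\begin{equation}\label{trace}
\E(Tv)^2\le\sigma^2\abs v^2\ \text{ for every fixed }v
\quad\Longrightarrow\quad \E\norm T_*^2\le\sigma^2d .
\end{equation}

\begin{remark}
We compare these assumptions with those of \citet{shi}.
\begin{enumerate}
\item[(i)] Assumptions \ref{A1} and \ref{A2} are their Assumptions 1 and 2, and
Assumption~\ref{A6} follows from their Assumptions 7 and 8. Assumption~\ref{A3} follows from
their Assumptions 3 and 4, with derivatives evaluated at data points as in their score
equations. Assumption~\ref{A4} is their Assumption 6. The latter is written as a sum over $l$,
with a function on each $\X_l$; taking all but one function to be zero gives our form.
\item[(ii)] Assumption~\ref{A5} is the standing hypothesis made at the start of their
Section~4. It is a condition on the model, to hold whatever the data. Almost sure convexity
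would do as well. Indeed, the midpoint convexity gap at two fixed parameters is a sum of
independent terms, so the essential infima of these terms have a nonnegative sum. By
separability and continuity, $\ell(x;\cdot)$ is then convex for $P$-almost every $x$, which
is all we use.
\item[(iii)] We do not need their Assumption 5 on the variation of $D\eta_l$, third
derivatives, injectivity of $\eta_l$, or uniqueness of the estimator.
\end{enumerate}
\end{remark}

\subsection{Linear term}\label{sec:linear}

\begin{lemma}\label{lem:score}
Under Assumptions \ref{A1} to \ref{A6}, $\E\norm S_*^2\lesssim d/n+\lambda$.
\end{lemma}

\begin{proof}
The function $D\ell(x;0)v$ is a sum over $l$ of centered functions of $x_l$. Hence
$\E\{\hat PD\ell(0)v\}^2\le b\abs v^2/n$ by Lemma~\ref{lem:moments}, and \eqref{trace} applies to
the first term of $S$. The second term has squared norm at most $\lambda J(h_0)$, by the
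Cauchy--Schwarz inequality.
\end{proof}

The linear approximation $\tilde\tau=(\tilde\theta,\tilde h)$ of \citet{shi} is not needed to
bound $\hat\tau-\tau_0$, but it appears in the statement of their theorem. By definition,
$\tilde\tau-\tau_0$ minimizes
\[
Su+\frac12\sum_{l=1}^mV_{l,\tau_0}\{D\eta_l(\tau_0)u\}+\frac\lambda2J(u).
\]
The quadratic part is $\sim\norm u^2$ and the minimum is at most $0$. Therefore
\begin{equation}\label{tilde}
\norm{\tilde\tau-\tau_0}\lesssim\norm S_* .
\end{equation}

\subsection{Remainder and main results}\label{sec:remainder}

Set $\alpha=\min(a/32,1/8)$ and $t=\alpha/(2b)$. We first bound the remainder from below on a
convex set that stays away from the origin.

\begin{lemma}\label{lem:cell}
Suppose Assumptions \ref{A1} to \ref{A6} hold. Let $s>0$, and let $K\subset U$ be a nonempty convex
set on which $s/\sqrt8\le\abs u\le\norm u\le s$. Then
\[
\Pr\Big\{\inf_{u\in K}\hat PR(u)<\alpha s^2\Big\}\le\exp(d/2-t\alpha ns^2).
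\]
\end{lemma}

\begin{proof}
By Markov's inequality, it is enough to show that
\begin{equation}\label{mgf}
\E\exp\Big\{-tn\inf_{u\in K}\hat PR(u)\Big\}\le\exp(d/2-2t\alpha ns^2).
\end{equation}
Since $K$ is separable and $R(x;\cdot)$ is continuous, monotone convergence lets us assume
that $K$ is the convex hull of finitely many points. We may also assume that $\hat P$ is the
empirical distribution of iid points $Y_1,\ldots,Y_n$ from $P$. Indeed, choosing an ordered
subsample of size $n$ from each sample produces such points, and $\hat P$ is the average of
their empirical distributions over all choices. The exponential in \eqref{mgf} is convex in
$\hat P$, so Jensen's inequality applies.

For $0\le k\le n$, let
\[
G_k(u)=\alpha n\norm u^2+\sum_{i=1}^kR(Y_i;u),\qquad Z_k=\min_{u\in K}G_k(u).
\]
The minimizer $u_k$ is unique and is a measurable function of $Y_1,\ldots,Y_k$. For $k<n$, put
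$R_k=R(Y_{k+1};u_k)$, $T_k=DR(Y_{k+1};u_k)$ and $\Delta_k=Z_{k+1}-Z_k$. Strong convexity of $G_k$
and convexity of $R$ give, for $u\in K$,
\[
G_{k+1}(u)\ge Z_k+\alpha n\norm{u-u_k}^2+R_k+T_k(u-u_k)
\ge Z_k+R_k-\frac{\norm{T_k}_*^2}{4\alpha n}.
\]
Also $Z_k\le Z_{k+1}\le G_{k+1}(u_k)$ because $R\ge0$, and $R_k\le T_ku_k$ because $R$ is convex
and vanishes at $0$. Thus
\[
\Delta_k\ge R_k-\frac{\norm{T_k}_*^2}{4\alpha n},\qquad 0\le\Delta_k\le T_ku_k .
\]
Let $\E_k$ denote expectation given $Y_1,\ldots,Y_k$, under which $u_k$ is fixed. Since
$DR(u)=D\ell(u)-D\ell(0)$, Lemma~\ref{lem:moments} gives $\E_k(T_kv)^2\le4b\abs v^2$. It also gives
$\E_kR_k\ge as^2/8\ge4\alpha s^2$. Using \eqref{trace}, we obtain
\[
\E_k\Delta_k\ge4\alpha s^2-\frac{bd}{\alpha n},\qquad \E_k\Delta_k^2\le4bs^2 .
\]
As $e^{-y}\le1-y+y^2/2$ for $y\ge0$, the choice of $t$ yields
\[
\E_ke^{-t\Delta_k}\le\exp\Big(-4t\alpha s^2+\frac{tbd}{\alpha n}+2t^2bs^2\Big)
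=\exp\Big(\frac d{2n}-3t\alpha s^2\Big).
\]
Iterating, $\E e^{-t(Z_n-Z_0)}\le\exp(d/2-3t\alpha ns^2)$. This implies \eqref{mgf}, because
$Z_0\ge0$ and $Z_n\le\alpha ns^2+n\inf_K\hat PR$.
\end{proof}

The part of the sphere on which the penalty is small can be covered by $9^d$ such sets.

\begin{lemma}\label{lem:sphere}
Under Assumptions \ref{A1} to \ref{A6}, for each $s>0$, with probability at least
$1-\exp(3d-t\alpha ns^2)$,
\begin{equation}\label{curv}
\hat PR(u)+\frac\lambda2J(u)\ge\alpha s^2\qquad\text{for all }u\in U\text{ with }\norm u=s .
\end{equation}
\end{lemma}

\begin{proof}
Let $I=\{\nu:\lambda\rho_\nu\le1\}$ and $u^I=[u^\nu]_{\nu\in I}$. Each index in $I$ contributes at
least $1/2$ to $d$, so $I$ has at most $2d$ elements. Choose a maximal set $\mathcal E$ of unit
vectors in $\R^I$ at mutual distances at least $1$. The open balls of radius $1/2$ around them are
disjoint and lie in a ball of radius $3/2$, so $\mathcal E$ has at most $3^{2d}$ elements. By
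maximality, every $y\in\R^I$ satisfies $w^Ty\ge\norm y_{l^2}/2$ for some $w\in\mathcal E$. The sets
\[
K_w=\{u\in U:\ \norm u\le s,\ w^Tu^I\ge s/\sqrt8\},\qquad w\in\mathcal E,
\]
are either empty or as in Lemma~\ref{lem:cell}. Since $9^de^{d/2}\le e^{3d}$, we have
$\hat PR\ge\alpha s^2$ on all of them with the stated probability.

Now let $u\in U$ and $\norm u=s$. If $\lambda J(u)\ge s^2/4$, then \eqref{curv} holds because
$R\ge0$. Otherwise $s^2\le\norm{u^I}_{l^2}^2+2\lambda J(u)$ gives $\norm{u^I}_{l^2}\ge s/\sqrt2$,
so $u$ lies in some $K_w$.
\end{proof}

We can now prove Theorems 2 and 5 of \citet{shi}.

\begin{theorem}\label{main}
Under Assumptions \ref{A1} to \ref{A6}, for any $m\ge1$, as $n\to\infty$ and $\lambda\to0$,
\begin{align*}
\sum_{l=1}^mV_{l,\tau_0}[L_{l,\theta}(\hat\theta-\theta_0)+L_{l,h}(\hat h-h_0)]
+\lambda J(\hat h-h_0)&=O_p(n^{-1}\lambda^{-1/r}+\lambda),\\
\sum_{l=1}^mV_{l,\tau_0}[L_{l,\theta}(\hat\theta-\tilde\theta)+L_{l,h}(\hat h-\tilde h)]
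+\lambda J(\hat h-\tilde h)&=O_p(n^{-1}\lambda^{-1/r}+\lambda).
\end{align*}
\end{theorem}

\begin{proof}
Let $\hat u=\hat\tau-\tau_0$. Suppose that $\hat u\in U$, that $\norm{\hat u}\ge s$, and that
\eqref{curv} holds. Since $F$ is convex and $F(\hat u)\le F(0)=0$, the point
$u=s\hat u/\norm{\hat u}\in U$ satisfies
\[
0\ge F(u)\ge\alpha s^2-s\norm S_* .
\]
Hence $\norm S_*\ge\alpha s$. By Lemmas \ref{lem:score} and \ref{lem:sphere} and Markov's
inequality, there is a constant $C$ such that
\[
\Pr\{\hat\tau\in\N,\ \norm{\hat u}\ge s\}\le\exp(3d-t\alpha ns^2)+\frac{C(d/n+\lambda)}{s^2}.
\]
Take $s^2=M(d/n+\lambda)$ with $t\alpha M\ge3$. As $d\ge1$, the right side is at most
$e^{3-t\alpha M}+C/M$, which tends to $0$ as $M\to\infty$. Thus
$\norm{\hat u}^2=O_p(d/n+\lambda)$, and the first claim follows from \eqref{equiv} and
$d\lesssim\lambda^{-1/r}$. The second follows from the first by \eqref{tilde},
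Lemma~\ref{lem:score} and the triangle inequality.
\end{proof}

The definition of $\norm\cdot$ and the last part of Lemma~\ref{lem:moments} give the rates for
the separate components and for the density, which are Corollaries 1 and 2 and Theorems 3
and 6 of \citet{shi}.

\begin{cor}
Under the conditions of Theorem~\ref{main}, each of
\[
\norm{\hat\theta-\theta_0}_{l^2}^2,\qquad
\sum_{l=1}^mV_{l,\tau_0}[L_{l,h}(\hat h-h_0)]+\lambda J(\hat h-h_0),\qquad
\SKL(\tau_0,\hat\tau)
\]
is $O_p(n^{-1}\lambda^{-1/r}+\lambda)$.
\end{cor}

\begin{remark}
The condition $n\lambda^{1/r}\to\infty$ of \citet{shi} is needed only to make the rate tend
to zero. If the $\eta_l$ are linear in $\tau$, then $R$ does not depend on $x$. In that case
\eqref{curv} is immediate from Lemma~\ref{lem:moments}, and Lemmas \ref{lem:cell} and
\ref{lem:sphere} can be skipped.
\end{remark}

\section*{Appendix}

\subsection*{Proof of Lemma \ref{lem:moments}}

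We first show that the likelihood ratios are bounded. Fix $l$, and let $\mu_\tau$ be the
distribution with density $f_l(\cdot\,;\tau)$. Since $L^2_0(\X_l)\ne\{0\}$, there is a set $B$ with
$0<\mu_{\tau_0}(B)<1$. Assumption~\ref{A4}, applied to the centered indicator of $B$, shows
that $\mu_\tau(B)$ and $\mu_\tau(B^c)$ are bounded away from zero on $\N$. For $A\subset B$ or
$A\subset B^c$, it follows that
\[
\mu_\tau(A)\sim V_{l,\tau}(1_A)\sim V_{l,\tau_0}(1_A)\sim\mu_{\tau_0}(A).
\]
By additivity, $\mu_\tau(A)\sim\mu_{\tau_0}(A)$ for every $A$. Hence
$dP_u/dP=e^{-\ell(u)}\sim1$ almost everywhere, uniformly in $u\in U$.

Let $z(x;u)=\sum_l\{\eta_l(x_l;\tau_0+u)-\eta_l(x_l;\tau_0)\}$, so that $\ell=-z+\log Pe^z$. As
$Pz=0$, we have $z=P\ell-\ell$, which is uniformly bounded. On a bounded range the exponential
differs from its tangent by at most a constant times the squared increment. So $Pe^{z(u)}$,
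and with it $\ell(x;u)$, is Fr\'echet differentiable in $u$.

Let primes denote derivatives at $u$ in the direction $v$, taken in $L^2(P)$. Pointwise and
$L^2(P)$ derivatives agree almost everywhere. Since $z$ is bounded, the mean value theorem and
dominated convergence give $(e^z)'=e^zz'$. The product rule then gives
\[
\ell'=-z'+P_uz',\qquad \ell''=-z''+P_uz''+\Var_{P_u}(z').
\]
Therefore $P_u\ell'=0$, and by Assumptions \ref{A3} and \ref{A4} and \eqref{equiv},
\[
P_u(\ell')^2=P_u\ell''=\sum_{l=1}^mV_{l,\tau_0+u}\{D\eta_l(\tau_0+u)v\}\sim\abs v^2 .
\]
By convexity $\ell''\ge0$. Both integrands are thus nonnegative, and $P_u$ may be replaced by
$P$ at the cost of a constant:
\[
P(\ell')^2\sim P\ell''\sim\abs v^2 .
\]
This proves the first two claims. The function $y\mapsto P\ell(yu)$ on $[0,1]$ vanishes at $0$
together with its derivative, and its second derivative is $\sim\abs u^2$. Hence
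$PR(u)=P\ell(u)\sim\abs u^2$. Finally, $\ell=\ell(u)$ is bounded and $Pe^{-\ell}=1$, so
\[
\SKL(\tau_0,\tau_0+u)=P\{(1-e^{-\ell})\ell\}\lesssim P(e^{-\ell}-1+\ell)=P\ell\lesssim\abs u^2 .
\]
This completes the proof.\qed

\begin{thebibliography}{99}

\bibitem[Carmon et~al.(2023)]{carmon}
Carmon, D., Livni, R. and Yehudayoff, A. (2023). The sample complexity of ERMs in stochastic
convex optimization. arXiv:2311.05398.

\bibitem[Cox and O'Sullivan(1990)]{cox}
Cox, D.~D. and O'Sullivan, F. (1990). Asymptotic analysis of penalized likelihood and related
estimators. \emph{Annals of Statistics} \textbf{18}, 1676--1695.

\bibitem[Gu and Qiu(1993)]{gu}
Gu, C. and Qiu, C. (1993). Smoothing spline density estimation: theory. \emph{Annals of
Statistics} \textbf{21}, 217--234.

\bibitem[Hjort and Pollard(1993)]{hjort}
Hjort, N.~L. and Pollard, D. (1993). Asymptotics for minimisers of convex processes. Research
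report, University of Oslo.

\bibitem[Hoeffding(1963)]{hoeffding}
Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables.
\emph{Journal of the American Statistical Association} \textbf{58}, 13--30.

\bibitem[Huang and Su(2021)]{huang}
Huang, J.~Z. and Su, Y. (2021). Asymptotic properties of penalized spline estimators in concave
extended linear models: rates of convergence. \emph{Annals of Statistics} \textbf{49},
3383--3407.

\bibitem[Kalogridis(2026)]{kalogridis}
Kalogridis, I. (2026). Generalized nonparametric regression in reproducing kernel Hilbert
spaces: consistency and rates of convergence. arXiv:2606.22993.

\bibitem[Lugosi and Neu(2022)]{lugosi}
Lugosi, G. and Neu, G. (2022). Generalization bounds via convex analysis. \emph{Conference on
Learning Theory}. arXiv:2202.04985.

\bibitem[Maurer(2003)]{maurer}
Maurer, A. (2003). A bound on the deviation probability for sums of non-negative random
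variables. \emph{Journal of Inequalities in Pure and Applied Mathematics} \textbf{4},
Article 15.

\bibitem[Shalev-Shwartz(2012)]{shalev}
Shalev-Shwartz, S. (2012). Online learning and online convex optimization. \emph{Foundations
and Trends in Machine Learning} \textbf{4}, 107--194.

\bibitem[Shi et~al.(2019)]{shi}
Shi, J., Yu, J., Liu, A. and Wang, Y. (2019). Smoothing spline semiparametric density models.
arXiv:1901.03269.

\bibitem[Silverman(1982)]{silverman}
Silverman, B.~W. (1982). On the estimation of a probability density function by the maximum
penalized likelihood method. \emph{Annals of Statistics} \textbf{10}, 795--810.

\bibitem[Weinberger(1974)]{weinberger}
Weinberger, H.~F. (1974). \emph{Variational Methods for Eigenvalue Approximation}. SIAM,
Philadelphia.

\bibitem[Yang(2009)]{yang}
Yang, Y. (2009). Penalized semiparametric density estimation. \emph{Statistics and Computing}
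\textbf{19}, 355--366.

\bibitem[Yu et~al.(2022)]{yu}
Yu, J., Shi, J., Liu, A. and Wang, Y. (2022). Smoothing spline semiparametric density models.
\emph{Journal of the American Statistical Association} \textbf{117}, 237--250.

\end{thebibliography}
\end{document}
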